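\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\ov}{\overline}
\numberwithin{equation}{section}

\title[Modular Degrees of Neumann--Setzer Curves]{Modular Degrees of
Neumann--Setzer Curves via an Eisenstein Series with Character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p=u^2+64$ be prime, with $u\equiv 3\pmod 4$, and let $E_0$ be the
optimal Neumann--Setzer curve of conductor~$p$. Stein and Watkins deduced
from Mazur's theory of the Eisenstein ideal that $E_0$ has odd modular degree
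exactly when $u\equiv 3\pmod 8$. We give a short proof that is independent of
that theory. We trade the newform of $E_0$ for an Eisenstein series with
quadratic character that is congruent to it modulo~$2$. The question is then
decided by one constant term, which we evaluate modulo~$4$ by Gauss's lemma.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a prime $p=u^2+64$, and choose the sign of $u$ so that
$u\equiv 3\pmod 4$. The elliptic curve
\begin{equation}\label{eqn:e0}
 E_0:\quad y^2+xy=x^3-\frac{u+1}{4}x^2+4x-u
\end{equation}
of Neumann and Setzer \cite{neumann,setzer} has conductor~$p$, and
$(u/4,-u/8)$ is a point of order~$2$ on it. It is modular \cite{wiles}, and it
is the optimal curve in its isogeny class \cite[\S5, Lem.~3]{mo}. Thus there
is a map $\pi:X_0(p)\to E_0$ over~$\Q$ that is surjective on first integral
homology. Write $m=\deg(\pi)$ for the \emph{modular degree}.

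Stein and Watkins \cite[Thm.~2.1]{sw} showed that $m$ is odd precisely when
$u\equiv3\pmod 8$. Their argument rests on three deep results of \cite{mazur}:
the determination of the rational torsion of $J_0(p)$, multiplicity one for
the kernel in $J_0(p)$ of the $2$-Eisenstein prime, and Proposition~III.7.5,
which identifies the $2$-Eisenstein quotient with $E_0$ when
$u\equiv 3\pmod 8$. There is also a second route. By a theorem of Ribet, $m$
is odd exactly when the $2$-Eisenstein Hecke algebra has rank one (compare
\cite[\S3.1]{ce09}), and, as Calegari pointed out in a remark recorded in
\cite[\S2]{sw}, a theorem of Merel \cite[Th.~3]{merel} says when that
happens. Here the difficulty lies in Merel's theorem. Calegari and Emerton
\cite{ce05} strengthened it by identifying the Hecke algebra with a Galois
deformation ring, and Lecouturier \cite{lec} studied the same rank through
higher Eisenstein elements.

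In Section~\ref{sec:thm} we prove the theorem of Stein and Watkins without
these results, and without Galois representations or finite flat group
schemes. The idea is that, modulo~$2$, the cusp forms on $\Gamma_0(p)$ are the
same as the forms with quadratic character that vanish at~$\infty$. In the
second space the place of the newform of $E_0$ is taken by an Eisenstein
series, whose congruences with other forms can be read off from a residue.
From the arithmetic of modular curves we need only the textbook facts recalled
below. In Section~\ref{sec:data} we give some numerical examples.

\subsection{Notation}\label{sec:notation}
Let $\chi$ be the Legendre symbol modulo~$p$. As $p\equiv1\pmod 8$, we have
$\chi(-1)=\chi(2)=1$, and we may fix $\sqrt p\in\Z_2^\times$. Let $X=X_0(p)$,
let $g$ be its genus and $J$ its Jacobian, and let $f$ be the newform of~$E_0$.
Let $Y\to X$ be the double cover defined by the character
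$\left(\begin{smallmatrix}*&*\\ *&d\end{smallmatrix}\right)\mapsto\chi(d)$ of
$\Gamma_0(p)$. Write $\iota$ for its involution, and $c$ and $\iota c$ for the
cusps of $Y$ above~$0$. All modular forms have weight~$2$, and we identify a
form $h=\sum a_n(h)q^n$ with the differential $h\,dq/q$.

We use the usual models of $X$ and $Y$ over $\Z_2$, in which $q$ is a
parameter at~$\infty$ (see \cite[\S\S8, 9, 12]{di} and \cite{km}). They are
smooth and proper with geometrically connected fibers, the map $Y\to X$ is
finite, and the cusps are disjoint sections (those above $0$ are defined over
$\Q(\sqrt p)\subset\Q_2$). Put
\begin{gather*}
 S=H^0(X,\Omega^1),\qquad M=H^0(Y,\Omega^1(c+\iota c)),\\
 N=\{h\in M:\iota h=-h\},
\end{gather*}
and let $\rho:M\to\Z_2$ be the residue at~$c$. The formation of $S$ and $M$
commutes with reduction modulo~$2$, which we denote by a bar. By the
$q$-expansion principle, $S$ is the lattice of all cusp forms on $\Gamma_0(p)$
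with coefficients in $\Z_2$, and $N$ is the lattice of all forms of level $p$
and character $\chi$ with coefficients in $\Z_2$ and $a_0=0$. In particular,
$\ov S=S/2S$ and $\ov N=N/2N$ embed in $q\F_2[[q]]$.

The Hecke operators act on $S$ and on $N$ by
\begin{equation}\label{eqn:hecke}
 a_k(T_nh)=\sum_{d\mid(k,n),\ p\nmid d}\psi(d)\,d\,a_{kn/d^2}(h),
\end{equation}
with $\psi=1$ and $\psi=\chi$ respectively. The two formulas agree modulo~$2$.

The lattice $N$ contains Hecke's Eisenstein series
$$
 G=\sum_{n\ge1}\Bigl(\sum_{d\mid n}\chi(n/d)\,d\Bigr)q^n,
$$
which satisfies $T_nG=a_n(G)G$ for all~$n$. Its residue $\rho(G)$ is the
constant term of $p^{-1}z^{-2}G(-1/pz)$, which is classical (see
\cite[\S4.7 and Ch.~7]{miyake}):
\begin{equation}\label{eqn:res}
 \rho(G)=\pm\frac{B}{4\sqrt p},\quad\text{where}\quad
 B=\frac1p\sum_{a=1}^{p-1}\chi(a)a^2=-2L(-1,\chi)\neq0.
\end{equation}

Finally, let $L$ be $S$ or~$N$. The $T_n$ generate a finite commutative
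$\Z_2$-algebra of endomorphisms of~$L$, which is a product of local rings.
Let $L_\m$ be the direct summand of $L$ belonging to the ideal
$\m=(2,\ T_n-a_n(G):n\ge1)$. It is cut out by an idempotent of this algebra,
and its reduction is the largest subspace of $\ov L$ on which every
$T_n-a_n(G)$ is nilpotent.

\subsection{Acknowledgements}
Several ideas below are borrowed. The curve $Y$ is a quotient of the Shimura
covering of \cite[\S II.2]{mazur}, and Lemma~\ref{lem:same} is a variant of the
lemma of Serre and Carayol on changing the character of a form \cite{carayol}.
Lemma~\ref{lem:degree} is a case of Ribet's theorem (see \cite[Thm.~3]{zagier}
and \cite{ars}); we include a proof. Ohta \cite{ohta} measures Eisenstein
congruences on $\Gamma_1(p)$ by means of forms that vanish at half of the
cusps. For Eisenstein primes of characteristic at least~$5$, the formulation
of Merel's theorem in terms of $L$-values at $-1$ is due to Calegari and
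Venkatesh (see \cite[\S1.5]{wwe}). In that setting Eisenstein series with
character appear in \cite{lec}, and Lang, M\"uller and Palvannan \cite{lmp}
prove the theorem from residues of Eisenstein series of level~$p^2$, using
structure theorems for Hecke algebras. These are the closest relatives of our
argument that we know. The proof of Lemma~\ref{lem:bern} adapts Gauss's lemma
and Dirichlet's treatment of the quartic character of~$2$.

\section{A Short Proof of the Parity Criterion}\label{sec:thm}

We keep the notation of Section~\ref{sec:intro}. Our goal is the following
result of \cite{sw}.

\begin{theorem}\label{thm:main}
The curve $E_0$ has odd modular degree if $u\equiv3\pmod 8$, and even modular
degree if $u\equiv7\pmod 8$.
\end{theorem}

The proof uses five lemmas. The first two let us pass from $(S,f)$ to $(N,G)$.

\begin{lemma}\label{lem:cong}
We have $f\equiv G\pmod 2$.
\end{lemma}
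\begin{proof}
For each prime $\ell\ne p$ the group $E_0(\F_\ell)$ has a point of order~$2$,
namely $(u/4,-u/8)$ if $\ell$ is odd and $(0,1)$ if $\ell=2$. Hence
$a_\ell(f)\equiv\ell+1\equiv a_\ell(G)\pmod 2$. Also $a_p(f)=\pm1$ and
$a_p(G)=p$ are both odd. The other coefficients of the two eigenforms are
determined from these by \eqref{eqn:hecke}.
\end{proof}

\begin{lemma}\label{lem:same}
We have $\ov N=\ov S$ in $\F_2[[q]]$, and $\rho(N)=2\Z_2$.
\end{lemma}
\begin{proof}
An elliptic or parabolic element of $\Gamma_0(p)$ has $d^{12}\equiv1\pmod p$,
so $\chi(d)=1$ because $8\mid p-1$. Thus $Y\to X$ is unramified over~$\C$, and
$Y$ has genus $2g-1$. Over $\F_2$ the map is separable, since $q$ is a
parameter on both curves. The genera are unchanged, so by the Hurwitz formula
it is again an \'etale double cover. Its involution is still $\iota$, which
moves the cusp~$c$.

Therefore, over either $\Q_2$ or $\F_2$, an $\iota$-invariant section of
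$\Omega^1(c+\iota c)$ descends to a differential on $X$ with at most one
simple pole. By the residue theorem this differential is regular. Now $M$ has
rank $2g$ by Riemann--Roch, and the statement over $\Q_2$ shows that its
invariants have rank~$g$. So $N$ has rank~$g$. The elements of $\ov N$ are
$\iota$-invariant, so the statement over $\F_2$ gives $\ov N\subset\ov S$.
Both spaces have dimension~$g$, hence they are equal.

In particular the elements of $\ov N$ are regular, so $\rho(N)\subset2\Z_2$.
On the other hand $\dim\ov M$ exceeds the genus of~$Y$, so there is an
$h\in M$ such that $\ov h$ has a pole. The residues of $h$ at $c$ and
$\iota c$ sum to zero, so both are odd. Then $h-\iota h\in N$ has residue
$2\rho(h)$ at~$c$, which generates $2\Z_2$.
\end{proof}

Note that $G\in N_\m$, and that $f\in S_\m$ by Lemma~\ref{lem:cong}. Both
forms have $a_1=1$, so each generates its summand if that summand has rank one.

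\begin{lemma}\label{lem:split}
Let $(L,h)$ be $(S,f)$ or $(N,G)$. If $L=\Z_2h\oplus K$ with $K$ stable under
the Hecke operators, then $\rank L_\m=1$.
\end{lemma}
\begin{proof}
Otherwise $K_\m\ne0$, and the commuting nilpotent operators $T_n-a_n(G)$ on
its reduction have a common null vector $v\neq0$. Then
$a_n(v)=a_1(T_nv)=a_n(G)a_1(v)$ for all $n\geq 1$, so $v=\ov G=\ov h$. This
contradicts $\ov L=\F_2\ov h\oplus\ov K$.
\end{proof}

\begin{lemma}\label{lem:degree}
The degree $m$ is odd if and only if $\rank S_\m=1$.
\end{lemma}
\begin{proof}
The endomorphism $e=\pi^*\pi_*$ of $J$ extends to the N\'eron model of $J$
over~$\Z_2$, so it acts on the cotangent space~$S$. It multiplies $f$ by $m$
and kills the other newforms. If $m$ is odd, then $e/m$ is a Hecke-equivariant
projection of $S$ onto $\Z_2f$, and Lemma~\ref{lem:split} applies.

Conversely, suppose $S_\m=\Z_2f$, and let
$\varepsilon\in\End_\Q(J)\otimes\Z_2$ be the Hecke idempotent that cuts
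out~$S_\m$. This ring acts faithfully on~$S$, so $e=m\varepsilon$. If $m$ were
even, $e$ would therefore vanish on $H_1(X(\C),\F_2)$. But on first homology
with coefficients in $\F_2$ the map $\pi_*$ is surjective by optimality, and
its Poincar\'e dual $\pi^*$ is injective. So $e$ does not vanish there.
\end{proof}

\begin{lemma}\label{lem:bern}
The number $pB/8$ is an integer, and it is odd if and only if
$u\equiv3\pmod 8$.
\end{lemma}
\begin{proof}
Since $\chi$ is even, $\sum\chi(a)a=0$, so $pB=-\sum\chi(a)a(p-a)$. By the
symmetry $a\mapsto p-a$, this is twice the sum of the terms with $a=2b$ even.
Let $R$ be the set of the $(p-1)/4$ quadratic residues between $0$ and $p/2$.
Using $\chi(2)=1$ and $\sum_{0<b<p/2}b(p-2b)=p(p^2-1)/24$, we get
\begin{align*}
 \frac{pB}{8}=-\frac12\sum_{0<b<p/2}\chi(b)\,b(p-2b)
 &=\frac{p(p^2-1)}{48}-\sum_{b\in R}b(p-2b)\\
 &\equiv\frac{p-1}{8}+\sum_{b\in R}b\pmod 2.
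\end{align*}
The map $b\mapsto b'=\min(2b,p-2b)$ permutes~$R$, and
$2b\equiv(-1)^{b'}b'\pmod p$. Taking the product over $R$ gives
$2^{(p-1)/4}\equiv\prod_{b\in R}(-1)^b\pmod p$. Hence
\begin{equation}\label{eqn:octic}
 (-1)^{pB/8}\equiv(-4)^{(p-1)/8}\pmod p.
\end{equation}
In $\F_p$ we have $(u/8)^2=-1$, so $-4=(1+u/8)^4$. By Euler's criterion, the
right side of \eqref{eqn:octic} is $\chi(1+u/8)=\chi(w)$, where $w=|u+8|$.
Since $p\equiv128\pmod w$, reciprocity for the Jacobi symbol gives
$\chi(w)=\left(\frac pw\right)=\left(\frac2w\right)$. This is $-1$ if
$u\equiv3\pmod 8$ and $1$ if $u\equiv7\pmod 8$.
\end{proof}

It remains to put the lemmas together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:same} and \eqref{eqn:hecke}, $\ov S$ and $\ov N$ are the
same Hecke module, so $S_\m$ and $N_\m$ have the same rank. By
Lemma~\ref{lem:degree}, $m$ is therefore odd if and only if $\rank N_\m=1$. We
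claim that this holds if and only if $\rho(G)$ generates $\rho(N)$. Let $K$ be
the kernel of $\rho$ on~$N$. It consists of the cusp forms in~$N$, so it is
stable under the Hecke operators.
\vspace{1ex}

\noindent$(\Longleftarrow)$ If $\rho(G)$ generates $\rho(N)$, then
$N=\Z_2G\oplus K$, and $\rank N_\m=1$ by Lemma~\ref{lem:split}.
\vspace{1ex}

\noindent$(\Longrightarrow)$ The quotient $N/K$ is free of rank one, and $G$
has nonzero image in it by \eqref{eqn:res}. So $T_n$ acts on $N/K$ as
$a_n(G)$, and hence $N_\m$ maps onto $N/K$. If $N_\m=\Z_2G$, it follows that
$\rho(G)$ generates $\rho(N)$.
\vspace{1ex}

Now $\rho(N)=2\Z_2$ by Lemma~\ref{lem:same}, while $\rho(G)$ is a unit times
$B/4$ by \eqref{eqn:res}. Thus $m$ is odd if and only if $B/8$ is a $2$-adic
unit, and by Lemma~\ref{lem:bern} this means that $u\equiv3\pmod 8$.
\end{proof}

\begin{remark}
The equation \eqref{eqn:e0} was used only to find $f$ modulo~$2$, so the proof
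applies to whichever curve in the isogeny class is optimal. The reference to
\cite{mo} serves only to name that curve.
\end{remark}

\begin{remark}
Lemma~\ref{lem:same}, the congruence \eqref{eqn:octic}, and the claim about
$N_\m$ hold with the same proofs for every prime $p\equiv1\pmod 8$. So for
every such prime, $S_\m$ has rank one if and only if $-4$ is not an eighth
power modulo~$p$. By \cite{bc} this says that $8$ does not divide the class
number of $\Q(\sqrt{-p})$, and we recover Merel's criterion at the prime~$2$.
\end{remark}

\section{Examples}\label{sec:data}
Table~\ref{tab:data} illustrates the congruence $m\equiv B/8\pmod 2$ proved
above. The modular degrees are those of \cite{cremona} and \cite[\S4.1]{sw}.

\begin{table}[ht]
\caption{The modular degree and the number $B/8$}\label{tab:data}
\begin{center}
\begin{tabular}{|r|c|r|r|r|}\hline
$u$ & $u\bmod 8$ & $p$ & $B/8$ & $m$\\\hline
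$3$ & $3$ & $73$ & $11$ & $3$\\
$-5$ & $3$ & $89$ & $13$ & $5$\\\hline
$7$ & $7$ & $113$ & $18$ & $6$\\
$-17$ & $7$ & $353$ & $96$ & $24$\\\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
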